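\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Long waves on the $\beta$-plane as a regular perturbation]
{Long-wave Stability and Instability of Shear Flows on the $\beta$-Plane as a Regular Perturbation Problem}
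\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Dai, Wang and Wang on the long-wave spectrum of periodic shear flows for the two-dimensional Navier--Stokes equations on the $\beta$-plane. The existing proof treats the linearized operator as a singular perturbation problem. We show that the singularity disappears when the operator acts on stream functions with the usual $H^2$ norm. It then equals a normal Fourier multiplier, which contains the whole effect of rotation, plus a small bounded operator. A Neumann series locates the spectrum, and one substitution in the eigenvalue equation gives the expansion of the principal eigenvalue. The constants are explicit and the remainder is smaller than the known one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns long-wave perturbations of a viscous shear flow on the $\beta$-plane, the model of a rotating fluid whose Coriolis parameter is an affine function of latitude (see \cite{Pedlosky}). The vorticity $w$ and the velocity $\mathbf v=(v_1,v_2)$ obey
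\begin{equation}\label{NS}
\begin{cases}
\partial_t w+\mathbf v\cdot\nabla w+\beta v_2=\nu\Delta w+f,\\
\mathbf v=(\partial_y\Psi,-\partial_x\Psi),\qquad w=-\Delta\Psi,
\end{cases}
\end{equation}
with period $2\pi/\alpha$ in $x$ and $y\in\TT=\RR/2\pi\ZZ$. Here $\nu>0$ is the viscosity and $\beta\ge0$ is the Rossby parameter. Given a real profile $U(y)$ of zero mean, the force $f=\nu U'''$ makes the shear flow $(U(y),0)$ stationary. The question is whether perturbations of small wavenumber in $x$ grow or decay.

\subsection{Background and relation to earlier work}

\subsection*{Long waves without rotation}
Meshalkin and Sinai \cite{MS} settled the case $U=\sin y$, $\beta=0$ by continued fractions. For a general profile, Yudovich \cite{Yudovich} obtained from a formal expansion the instability criterion
\begin{equation}\label{Yudovich}
\|\partial_y^{-1}U\|_{L^2}>\nu ;
\end{equation}
see \cite{Revina} for the higher terms of such expansions. Colombo, Dolce, Montalto and Ventura \cite{CDMV} proved the criterion in two ways, by an adaptation of Kato's reduction and by normal forms. Feola, Franzoi, Montalto and Pe\~na \cite{FFMP} extended the normal-form method to magnetohydrodynamics.

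\subsection*{Long waves with rotation}
The Kolmogorov flow on the $\beta$-plane was studied asymptotically and numerically by Frisch, Legras and Villone \cite{FLV} and by Manfroi and Young \cite{MY}. Chen, Dai, Wang and Wang \cite{CDWW} carried the first method of \cite{CDMV} over to general profiles and $\beta\ge0$. Their expansion of the principal eigenvalue shows that rotation suppresses the instability at the longest wavelengths.

\subsection*{Comparison with the present proof}
In \cite{CDMV,CDWW,FFMP} the unknown is the vorticity, and the linearized operator contains a finite-rank term that blows up in the long-wave limit. The proof in \cite{CDWW} therefore needs a Sherman--Morrison formula for the leading resolvent, a comparison of spectral projections whose difference is not known to be small, Kato's isomorphism between their ranges, and a second-order expansion of contour integrals. We prove the same theorem without these four steps. No result of the papers above is used.

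\subsection{Main result and strategy}

Consider a vorticity perturbation $e^{\im\e x}\omega(t,y)$, where $\e=\alpha k$ and $k\in\ZZ\setminus\{0\}$. By complex conjugation we may take $\e>0$. Linearizing \eqref{NS} gives $\partial_t\omega=\cL\omega$, where
\begin{equation}\label{def-L}
\cL=\cL_{\nu,\e,\beta}\coloneqq-\nu\cA-\im\e\big(U+(U''-\beta)\cA^{-1}\big),
\qquad \cA\coloneqq-\partial_{yy}+\e^2 .
\end{equation}
We regard $\cL$ as an operator on $L^2(\TT)$ with domain $H^2(\TT)$. Our plan is to study $\cA^{-1}\cL\cA$ instead, which governs the stream function $\psi=\cA^{-1}\omega$.

\subsection*{Notation}
Functions other than $U$ are complex-valued. We put
\[
\langle f,g\rangle\coloneqq\frac1{2\pi}\int_0^{2\pi}\overline f g\,\mathrm dy,\qquad
f_j\coloneqq\langle e^{\im jy},f\rangle,\qquad
\Pi_0f\coloneqq f_0,\qquad \Pi_{\neq}f\coloneqq f-f_0 ,
\]
and $\|f\|_{L^2}^2=\langle f,f\rangle$. A norm without subscript is the $H^2$ norm
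\[
\|f\|^2\coloneqq\sum_{j\in\ZZ}(1+j^2)^2|f_j|^2
\]
or the associated operator norm. It does not depend on $\e$, it dominates $\|f\|_{L^2}$ and $\|f''\|_{L^2}$, and $\|1\|=1$. The parameters are
\begin{equation}\label{parameters}
m\coloneqq\|U\|_{C^2}=\max_{0\le k\le2}\|\partial_y^kU\|_{L^\infty},\qquad
\eta\coloneqq\frac\e\nu,\qquad
b\coloneqq\frac{\beta}{\e\nu},\qquad
\theta\coloneqq\frac1{\max\{1,b\}} .
\end{equation}
Constants implied by $\cO(\cdot)$ depend only on $m$. Finally,
\begin{equation}\label{def-G}
G_U(b)^2\coloneqq\sum_{j\ne0}\frac{j^2|U_j|^2}{j^4+b^2}
=-\big\langle U,(\partial_y^4+b^2)^{-1}U''\big\rangle ,
\end{equation}
where the inverse is taken on functions of zero mean.

The result we prove is \cite[Theorem 1.1]{CDWW}.

\begin{Theorem}\label{thm:main}
Suppose that $U\in C^3(\TT)$ is real with zero mean. There is $\delta_U\in(0,1)$, determined by $\|U\|_{C^2}$ alone, with the following property. Whenever $0<\nu\le1$, $\beta\ge0$, $0<\e<1$ and
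\begin{equation}\label{hyp}
\frac\e\nu(1+\beta)<\delta_U,
\end{equation}
both statements below are true.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item \emph{(Spectrum)} Every point of the spectrum of $\cL$ is an isolated eigenvalue of finite multiplicity. Listed with algebraic multiplicity, these are a simple eigenvalue $\lambda^{(0)}$ and, for each $j\ge1$, a pair $\lambda^{(\pm j)}$, possibly equal to each other, with
\[
\big|\lambda^{(\pm j)}+\nu(j^2+\e^2)\big|<\frac\nu2 .
\]
\item \emph{(Principal eigenvalue)} One has
\begin{equation}\label{expansion}
\Re\lambda^{(0)}=\frac{\e^2}{\nu}\Big[G_U(b)^2-\nu^2+\cO\Big(\theta\,\frac\e\nu(1+\beta)^3\Big)\Big].
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{Remark}
Since $G_U(0)=\|\partial_y^{-1}U\|_{L^2}$, the case $\beta=0$ gives the criterion \eqref{Yudovich}. The consequences of \eqref{expansion} for $\beta>0$, including the transition at a critical value of $\beta/\e$, are discussed in \cite[Remark 1.1]{CDWW}.
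\end{Remark}

\begin{Remark}
The proof gives more than is stated. It uses only $U\in C^2$, and the remainder in \eqref{expansion} improves to $\cO(\theta^2\e/\nu)$. Moreover, Propositions \ref{prop:spectrum} and \ref{prop:expansion} below hold for all $\nu>0$, $\beta\ge0$ and $0<\e<1$ with $40m\e\le\nu$, a condition in which $\beta$ does not appear.
\end{Remark}

\subsection{The difficulty and the main idea}

The difficulty is that $\cA^{-1}1=\e^{-2}$, so that $\cL1$ contains the term $-\im\e^{-1}U''$. Two observations remove it.

\medskip
\noindent(1) \emph{For the stream function, the large factor multiplies a small mean.}
In $\cA^{-1}\cL\cA$ the shear terms become $-\im\e\cA^{-1}(U''\psi-U\psi''+\e^2U\psi)$. Now $\cA^{-1}$ acts last, and it is large only on the mean of its argument. As $U''\psi-U\psi''$ is a derivative, that mean is $\e^2\Pi_0(U\psi)$, and the powers of $\e$ cancel.

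\medskip
\noindent(2) \emph{Rotation is diagonal.}
The $\beta$-term is the multiplier $\im\e\beta\cA^{-1}$, and we keep all of it in the unperturbed operator. It changes only the imaginary parts of the unperturbed eigenvalues, so it cannot close the gaps between them. It moves the principal one away from the others, which produces the factor $\theta$.

\medskip
The stream function is the classical unknown of the Orr--Sommerfeld equation and of formal long-wave expansions. The cancellation in (1) is equivalent to one found in \cite{CDMV} and used again in \cite[Lemma 2.1]{CDWW}. What we add is that, combined with the change of unknown, it makes the \emph{entire} perturbation small in a fixed norm. The remaining tools are standard: the Bauer--Fike argument \cite{BF}, continuity of Riesz projections \cite{Kato}, and Lyapunov--Schmidt elimination of the nonzero modes.

\subsection{Organization of the paper}

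Section \ref{sec:operators} contains the change of unknown and the two basic bounds. Section \ref{sec:spectrum} locates and counts the eigenvalues. Section \ref{sec:expansion} computes the principal one and concludes the proof of Theorem \ref{thm:main}.

\section{The Operators $\cN$ and $\cB$}\label{sec:operators}

From now on $\nu>0$, $\beta\ge0$ and $0<\e<1$, and $a_j\coloneqq j^2+\e^2$ is the symbol of $\cA$. The map $\cA:H^2\to L^2$ is an isomorphism and takes $H^4$ onto $H^2$. Hence $\cL/\nu$ has the same spectrum, with the same algebraic multiplicities, as the operator $\nu^{-1}\cA^{-1}\cL\cA$ on $H^2$ with domain $H^4$. We shall not need any bound on this isomorphism. By \eqref{def-L},
\begin{equation}\label{splitting}
\nu^{-1}\cA^{-1}\cL\cA=\cN-\im\eta\cB,\qquad
\cN\coloneqq-\cA+\im\eta\beta\cA^{-1},\qquad
\cB\coloneqq\cA^{-1}(U\cA+U'').
\end{equation}

The first lemma shows that the perturbation is regular.

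\begin{Lemma}\label{lem:B}
We have $\|\cB\|\le5m$, and $\Pi_0\cB\psi=\langle U,\psi\rangle$ for all $\psi\in H^2$.
\end{Lemma}

\begin{proof}
Write
\begin{equation}\label{B-formula}
\cB\psi=\cA^{-1}(U''\psi-U\psi'')+\e^2\cA^{-1}(U\psi).
\end{equation}
The function $U''\psi-U\psi''=(U'\psi-U\psi')'$ has zero mean. Since $a_0=\e^2$, it follows that $\Pi_0\cB\psi=\Pi_0(U\psi)=\langle U,\psi\rangle$. Next, $(1+j^2)/a_j\le2$ for $j\ne0$, and $\e^2(1+j^2)/a_j\le1$ for all $j$. Therefore
\[
\|\cB\psi\|\le2\|U''\psi-U\psi''\|_{L^2}+\|U\psi\|_{L^2}\le5m\|\psi\| . \qedhere
\]
\end{proof}

The operator $\cN$ is diagonal in the orthogonal basis $\{e^{\im jy}\}_{j\in\ZZ}$ of $H^2$. As $\eta\beta=\e^2b$, its eigenvalues are
\begin{equation}\label{def-n}
n_j=n_{-j}\coloneqq-a_j+\frac{\im\e^2b}{a_j},\qquad\text{in particular}\quad n_0=-\e^2+\im b .
\end{equation}
Let $\cS$ be the Fourier multiplier with symbol $(n_j-n_0)^{-1}$ for $j\ne0$ and $0$ for $j=0$. Thus $\cS1=0$ and $\cS(\cN-n_0)=\Pi_{\neq}$ on $H^4$.

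\begin{Lemma}\label{lem:N}
If $|j|\ne|k|$, then $|n_j-n_k|\ge1$. Moreover,
\begin{equation}\label{gap}
n_0-n_j=\frac{j^2}{a_j}(a_j+\im b)\quad(j\ne0),\qquad \|\cS\|\le2\theta .
\end{equation}
\end{Lemma}

\begin{proof}
The first claim follows from $\Re(n_j-n_k)=k^2-j^2$. The identity is $n_0-n_j=j^2+\im b(1-\e^2/a_j)$, rearranged. For $j\ne0$ we have $j^2/a_j\ge\frac12$ and $|a_j+\im b|\ge\max\{1,b\}$, which gives the bound on $\cS$.
\end{proof}

\section{Location and Multiplicity of the Eigenvalues}\label{sec:spectrum}

Here and in the next section we assume only that
\begin{equation}\label{small}
\kappa\coloneqq5m\eta\le\tfrac18 .
\end{equation}
By Lemma \ref{lem:B}, $\|\eta\cB\|\le\kappa$.

We use two textbook facts. First, a closed operator with compact resolvent has a spectrum made of isolated eigenvalues of finite algebraic multiplicity, and its Riesz projection along a circle in the resolvent set has rank equal to the total multiplicity enclosed \cite[III.6.4, III.6.5, III.6.8]{Kato}. Second, a norm-continuous path of projections has constant rank \cite[I.4.6, IV.3.4]{Kato}.

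\begin{Proposition}\label{prop:spectrum}
Under \eqref{small}, the spectrum of $\cL/\nu$ consists of isolated eigenvalues of finite algebraic multiplicity, all lying in the disjoint disks
\[
D_j\coloneqq\{z:|z-n_j|\le\kappa\},\qquad j\ge0 .
\]
The total algebraic multiplicity is $1$ in $D_0$ and $2$ in $D_j$ for each $j\ge1$.
\end{Proposition}

\begin{proof}
Let $\cT_t\coloneqq\cN-\im t\eta\cB$ for $0\le t\le1$. If $z$ lies in none of the disks, then $(\cN-z)^{-1}$ is a compact multiplier of norm $1/d$, where $d=\min_j|z-n_j|>\kappa$. Hence the Neumann series
\[
(\cT_t-z)^{-1}=(\cN-z)^{-1}\sum_{p\ge0}\big(\im t\eta\cB(\cN-z)^{-1}\big)^p
\]
converges. So $\cT_t$ has compact resolvent and its spectrum lies in $\bigcup_jD_j$.

By Lemma \ref{lem:N}, the circle $\Gamma_j=\{|z-n_j|=\frac12\}$ encloses $D_j$ and no other disk, and $d=\frac12$ on it. The series thus converges uniformly for $(t,z)\in[0,1]\times\Gamma_j$, and the Riesz projection
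\[
-\frac1{2\pi\im}\oint_{\Gamma_j}(\cT_t-z)^{-1}\,\mathrm dz
\]
is norm-continuous in $t$. At $t=0$ its range is spanned by $e^{\pm\im jy}$, so for every $t$ its rank is $1$ if $j=0$ and $2$ if $j\ge1$. Take $t=1$ and recall \eqref{splitting}.
\end{proof}

We denote the eigenvalues of $\cL$ in $\nu D_0$ and $\nu D_j$ by $\lambda^{(0)}$ and $\lambda^{(\pm j)}$.

\section{The Principal Eigenvalue $\lambda^{(0)}$}\label{sec:expansion}

\subsection{The second-order term}

\begin{Proposition}\label{prop:expansion}
Under \eqref{small},
\begin{equation}\label{complex}
\Big|\frac{\lambda^{(0)}}\nu-n_0-\eta^2\cI\Big|\le400\,m^3\theta^2\eta^3,
\qquad
\cI\coloneqq\sum_{j\ne0}\frac{(j^2-\e^2)|U_j|^2}{j^2(a_j+\im b)} ,
\end{equation}
and
\begin{equation}\label{real}
\big|\Re\cI-G_U(b)^2\big|\le2m^2\theta^2\e^2 .
\end{equation}
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:spectrum}, $\lambda^{(0)}/\nu=n_0+\zeta$ with $|\zeta|\le\kappa$, and there is a nonzero $\psi\in H^4$ such that
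\begin{equation}\label{eigen}
(\cN-n_0)\psi=(\zeta+\im\eta\cB)\psi .
\end{equation}
Write $\psi=c+\varphi$ with $c=\Pi_0\psi$.

\smallskip
(1) \emph{The nonzero modes.} Applying $\cS$ to \eqref{eigen} gives
\begin{equation}\label{nonzero}
\varphi=\im\eta c\,\cS\cB1+\cS(\zeta+\im\eta\cB)\varphi .
\end{equation}
By Lemmas \ref{lem:B} and \ref{lem:N},
\[
\|\eta\cS\cB1\|\le2\theta\kappa,\qquad \|\cS(\zeta+\im\eta\cB)\|\le4\theta\kappa\le\tfrac12 ,
\]
and so $\|\varphi\|\le4\theta\kappa|c|$. In particular $c\ne0$, and we normalize $c=1$. Inserting this bound in the last term of \eqref{nonzero}, we get
\begin{equation}\label{phi}
\|\varphi-\im\eta\cS\cB1\|\le16\theta^2\kappa^2 .
\end{equation}

\smallskip
(2) \emph{The zero mode.} The left side of \eqref{eigen} has zero mean. By Lemma \ref{lem:B} and $U_0=0$, taking means gives $\zeta=-\im\eta\langle U,\varphi\rangle$. Together with \eqref{phi} and $\|U\|_{L^2}\le m$, this yields
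\[
\big|\zeta-\eta^2\langle U,\cS\cB1\rangle\big|\le16\,m\eta\,\theta^2\kappa^2=400\,m^3\theta^2\eta^3 .
\]
By \eqref{B-formula} and \eqref{gap}, for $j\neq0$,
\[
(\cB1)_j=\frac{\e^2-j^2}{a_j}\,U_j,\qquad
(\cS\cB1)_j=\frac{j^2-\e^2}{j^2(a_j+\im b)}\,U_j .
\]
Thus $\langle U,\cS\cB1\rangle=\cI$, which proves \eqref{complex}.

\smallskip
(3) \emph{The real part.} Since $(j^2-\e^2)a_j=j^4-\e^4$,
\[
\Re\cI=\sum_{j\ne0}q_j\,\frac{j^2|U_j|^2}{j^4+b^2},\qquad
q_j\coloneqq\frac{j^4-\e^4}{j^4}\cdot\frac{j^4+b^2}{a_j^2+b^2}.
\]
The last fraction lies between $j^4/a_j^2$ and $1$, so
\[
1\ge q_j\ge\frac{j^2-\e^2}{j^2+\e^2}\ge1-2\e^2 .
\]
Hence $|\Re\cI-G_U(b)^2|\le2\e^2G_U(b)^2$. Finally, $j^4+b^2\ge\theta^{-2}$ for $j\ne0$, so $G_U(b)^2\le\theta^2\|U'\|_{L^2}^2\le\theta^2m^2$. This proves \eqref{real}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose $\delta_U\coloneqq\frac1{8(1+5m)}$. Then \eqref{hyp} implies
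\[
\kappa+\eta\beta\le\eta(1+\beta)(1+5m)<\tfrac18 ,
\]
so \eqref{small} holds. Proposition \ref{prop:spectrum} gives the list of eigenvalues in (i). For $j\ge1$ we have $|n_j+a_j|=\eta\beta/a_j\le\eta\beta$, and therefore
\[
\big|\lambda^{(\pm j)}+\nu(j^2+\e^2)\big|\le\nu(\kappa+\eta\beta)<\frac\nu8 .
\]
This proves (i).

For (ii), multiply \eqref{complex} by $\nu$, take real parts and apply \eqref{real}. Since $\Re n_0=-\e^2$ and $\nu\eta^2=\e^2/\nu$,
\[
\Big|\Re\lambda^{(0)}-\frac{\e^2}\nu\big(G_U(b)^2-\nu^2\big)\Big|
\le\frac{\e^2}\nu\,\theta^2\big(2m^2\e^2+400m^3\eta\big).
\]
As $\nu\le1$, we have $\e^2\le\eta$. The remainder in \eqref{expansion} is thus at most $(2m^2+400m^3)\,\theta^2\e/\nu$ in absolute value. Because $\theta^2\le\theta(1+\beta)^3$, statement (ii) follows. \qed

\begin{thebibliography}{99}

\bibitem{BF}
F.~L. Bauer and C.~T. Fike,
\emph{Norms and exclusion theorems},
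Numer. Math. \textbf{2} (1960), 137--141.

\bibitem{CDWW}
R.~M. Chen, T.~Dai, D.~Wang and W.~Wang,
\emph{Long-wave stability and instability of periodic shear flows for the 2D Navier--Stokes equations on the $\beta$-plane},
arXiv:2608.06899 (2026).

\bibitem{CDMV}
M.~Colombo, M.~Dolce, R.~Montalto and P.~Ventura,
\emph{Long-wave instability of periodic shear flows for the 2D Navier--Stokes equations},
arXiv:2509.18070 (2025).

\bibitem{FFMP}
R.~Feola, L.~Franzoi, R.~Montalto and C.~Pe\~na,
\emph{Long-wave instability of periodic shear flows with constant magnetic field for the 2D resistive MHD equations},
arXiv:2607.25836 (2026).

\bibitem{FLV}
U.~Frisch, B.~Legras and B.~Villone,
\emph{Large-scale Kolmogorov flow on the beta-plane and resonant wave interactions},
Physica D \textbf{94} (1996), 36--56.

\bibitem{Kato}
T.~Kato,
\emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, Berlin, 1976.

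\bibitem{MY}
A.~J. Manfroi and W.~R. Young,
\emph{Stability of $\beta$-plane Kolmogorov flow},
Physica D \textbf{162} (2002), 208--232.

\bibitem{MS}
L.~D. Meshalkin and Ya.~G. Sinai,
\emph{Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid},
J. Appl. Math. Mech. \textbf{25} (1961), 1700--1705.

\bibitem{Pedlosky}
J.~Pedlosky,
\emph{Geophysical Fluid Dynamics},
2nd ed., Springer, New York, 1987.

\bibitem{Revina}
S.~V. Revina,
\emph{Stability of the Kolmogorov flow and its modifications},
Zh. Vychisl. Mat. Mat. Fiz. \textbf{57} (2017), no.~6, 1003--1022.

\bibitem{Yudovich}
V.~I. Yudovich,
\emph{Instability of parallel flows of a viscous incompressible fluid with respect to spatially periodic perturbations} (Russian),
in: Numerical Methods for Solving Problems of Mathematical Physics, Nauka, Moscow, 1966, 242--249.

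\end{thebibliography}

\end{document}
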